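\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hyp}{{\mathbf H}^2}
\newcommand{\Sft}{{\widetilde{\mathrm{SL}}(2,\R)}}
\newcommand{\PSL}{{\mathrm{PSL}(2,\R)}}
\newcommand{\tk}{{\widetilde{k}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Eu}{{\mathbf{e}}_M}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\vol}{\operatorname{vol}}

\title[Volume of Seifert representations via Stokes' theorem]{Volume of Seifert representations\\ for graph manifolds via Stokes' theorem}
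\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derbez, Liu, and Wang expressed the volume of any Seifert representation of a graph manifold as a quadratic form in the winding numbers of the fibers. They also showed that these numbers obey inequalities of Milnor--Wood type, and that the volume is a rational multiple of $\pi^2$.

A short proof of their theorem is given here in its full generality. The volume is integrated directly, using Stokes' theorem once on each block of the manifold. The representation is never deformed, and the manifold is never modified.
\end{abstract}

\maketitle

\section{Introduction}

A representation of the fundamental group of a closed oriented $3$--manifold in the motion group $\Sft\times_\Z\R$ of Seifert geometry has a volume. The largest absolute value of these volumes is the Seifert volume of the manifold, an invariant due to Brooks and Goldman \cite{BG}. It bounds mapping degrees, as the simplicial volume does, and it can be nonzero for graph manifolds, whose simplicial volume vanishes.

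These volumes have mostly been computed by cutting along tori. Kirk and Klassen \cite{KK} developed such a method for Chern--Simons invariants, and Khoi \cite{Kh} developed one for Seifert volumes. Derbez, Liu, and Wang proved an additivity principle, which applies when the representation kills a slope on every cutting torus \cite[Theorem 3.5]{DLW15}. They later treated arbitrary representations of graph manifolds \cite[Theorem 5.2]{DLW20}. That theorem is the main result of their paper and the basis of their estimates for finite covers.

Their proof, the only one known to us, is a chain of reductions. Circle bundles are handled with the Godbillon--Vey class and Goldman's description of the components of surface group representation spaces. Dehn filling, the additivity principle, finite covers, and rational approximation then lead to the representations that are virtually central on the JSJ tori. A general representation is deformed to one of these after handles have been added to the pieces. This requires commutator factorizations in families, constructed separately for elliptic, hyperbolic, and parabolic elements, as well as the invariance of volume under deformation. A further passage to covers removes the error caused by the handles (see \cite[Sections 3 and 6--9]{DLW20}). The purpose of this note is to replace the chain with one computation.

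\subsection{Summary of results}
We reprove all three assertions of \cite[Theorem 5.2]{DLW20}: the volume formula, the generalized Milnor--Wood inequalities, and rationality. They are stated below as Theorem \ref{main}. The simplest case already shows the form in which we prove them.

\begin{example}\label{two_pieces}
Let $M$ be glued from two products $\Sigma_\pm\times S^1$, where $\Sigma_\pm$ has genus $g>0$ and one boundary curve $s_\pm$. With the orientations of Section \ref{Sec-graph}, the fibers satisfy $f_\mp=a_\pm f_\pm+bs_\pm$ on the common torus, and we assume $b\neq0$. Given a representation $\rho$, let $\mu(\gamma)$ be the winding number of $\rho(\gamma)$, and put $\xi_\pm=\mu(f_\pm)$. The theorem gives
$$\vol(M,\rho)=\frac{4\pi^2}{b}\left(a_+\xi_+^2-2\xi_+\xi_-+a_-\xi_-^2\right),
\qquad
\left|\frac{a_\pm\xi_\pm-\xi_\mp}{b}\right|\leq 2g-1.$$
Since $\mu$ is additive on the torus, these statements can be rewritten as
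$$\vol(M,\rho)=-4\pi^2\big(\mu(f_+)\mu(s_+)+\mu(f_-)\mu(s_-)\big),
\qquad |\mu(s_\pm)|\leq 2g-1.$$
The first is now a sum of boundary terms, and the second concerns only a surface.
\end{example}

\subsection{Ingredients of the proof}
The invariant volume form of Seifert geometry is $4\pi^2\,\theta\wedge d\theta$, where $\theta$ is the standard connection form of the fibration over $\Hyp$. So we must integrate $\alpha\wedge d\alpha$, where $\alpha$ is the pull-back of $\theta$ by a developing map. The main observation is that, on each block of the manifold, a suitable developing map can be slid along the fibers of the geometry until it factors through a surface. If the block has abelian holonomy in $\PSL$, this surface is a copy of $\Hyp$ in the target. Otherwise it is the base of the block. Sliding changes $\alpha$ by a closed form $\sigma$ and kills the volume form, and hence
$$\alpha\wedge d\alpha=d(\alpha\wedge\sigma)$$
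on the block. The boundary integrals add up to the volume formula. For a connection form on a single closed Seifert fiber space, a Stokes computation of this kind is well known; see Geiges \cite[Section 6]{Ge}.

The inequalities are proved independently of the volume formula, by the classical estimate of Milnor and Wood \cite{Mi,Wo} on finite covers of a base surface. We claim no novelty for that method. Closely related bounds appear in \cite{EHN,JN}, and the sum that we estimate is, up to sign, the Toledo invariant of Burger, Iozzi, and Wienhard \cite{BIW}. Rationality follows from the volume formula by linear algebra.

Besides the statement and its notation, we take three ideas from \cite{DLW20}: the dichotomy between abelian pieces and pieces with central fiber, the use of residual finiteness to remove an error term, and the use of homomorphisms to the center to make central values rational. No result of that paper is assumed. Apart from standard facts on $\PSL$, translation numbers, and Seifert fibrations, we quote only Malcev's theorem that finitely generated linear groups are residually finite \cite{Ma}.

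\subsection{Organization}
Sections \ref{Sec-geometry} and \ref{Sec-graph} contain preliminaries on Seifert geometry and graph manifolds. The theorem is stated in Section \ref{Sec-statement} and proved in Section \ref{Sec-proof}. Appendix \ref{Sec-normalization} checks that our conventions, signs included, are those of \cite{DLW20}.

\section{Motions and volume in Seifert geometry}\label{Sec-geometry}

\subsection{The motion group}
Write $X=\Sft$. Let $\tk\colon\R\to X$ be the one-parameter subgroup such that $\tk(r)$ lies over the rotation matrix of angle $\pi r$. The center of $X$ is $\tk(\Z)$. The motion group
$$G=\Sft\times_\Z\R$$
consists of the pairs $g[s]$ with $g\in X$ and $s\in\R$, multiplied componentwise, subject to $g\tk(n)[s]=g[s+n]$ for $n\in\Z$. It acts on $X$ by $g[s].x=gx\tk(s)$. The projection $G\to\PSL$ is indicated by a bar. Its kernel is the center $\{\id[s]\}$, which we identify with $\R$. The map $p\colon X\to\Hyp$, $x\mapsto \bar x.\mathbf{i}$, is a $G$--equivariant principal bundle for this central subgroup.

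Recall that the centralizer of a nontrivial element of $\PSL$ is a one-parameter subgroup. Up to conjugacy it is the rotation group, the diagonal group, or the upper unipotent group, and the last two are isomorphic to $\R$. Thus every abelian subgroup lies in a one-parameter subgroup. Every finite subgroup fixes a point of $\Hyp$, and so is abelian.

\subsection{The winding number}
Cover $\R P^1$ by $\R$, sending $t$ to the line spanned by $(\cos\pi t,\sin\pi t)$. Then $\Sft$ acts on $\R$ by increasing homeomorphisms that commute with integer translations, and $\tk(r)$ acts as the translation by $r$.

\begin{definition}\label{def_wind}
The \emph{(essential) winding number} of $g[s]\in G$ is
$$\wind(g[s])=s+\lim_{n\to\infty}g^n(0)/n.$$
\end{definition}

The limit is Poincar\'e's translation number. It exists, depends continuously on $g$, and is invariant under conjugation \cite[Section 5]{Gh}.

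\begin{lemma}\label{coordinate}
Let $H$ be a subgroup of $G$ with abelian image in $\PSL$. There is a surface $S\subset X$ such that $(y,r)\mapsto y\tk(r)$ is a diffeomorphism $S\times\R\to X$, and such that the resulting second coordinate $\phi\colon X\to\R$ satisfies
$$\phi(g.x)=\phi(x)+\wind(g)\qquad\text{for all }g\in H,\ x\in X.$$
In particular, $\wind$ restricts to a homomorphism on $H$.
\end{lemma}

\begin{proof}
After conjugation, the image of $H$ consists of rotations or of upper triangular matrices. In the first case, let $S$ be the lift through $\id$ of the set of positive definite symmetric matrices in $\mathrm{SL}(2,\R)$. In the second, lift instead the group of upper triangular matrices with positive diagonal. The diffeomorphism is the polar or the Iwasawa decomposition, respectively.

In the first case, any $g\in H$ has the form $\tk(t)[s]$, with winding number $t+s$. It sends $y\tk(r)$ to $\big(\tk(t)y\tk(-t)\big)\tk(r+t+s)$, and the first factor lies in $S$. In the second case, $g=y'[s]$ with $y'\in S$, and $g$ sends $y\tk(r)$ to $(y'y)\tk(r+s)$. Here $\wind(g)=s$, because the connected group $S$ preserves $\Z\subset\R$ and hence fixes $0$.
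\end{proof}

\subsection{Volume of representations}
Let $\theta$ be the left-invariant $1$--form on $X$ given on the Lie algebra by
$$\theta\left(\begin{bmatrix}a&b\\c&-a\end{bmatrix}\right)=\frac{c-b}{2\pi}.$$
This functional is invariant under conjugation by rotations, and equals $1$ on the generator of $\tk$. So $\theta$ is a $G$--invariant connection form for $p$. Consequently $d\theta$ is pulled back from $\Hyp$, and
\begin{equation}\label{gauge}
\big(F\cdot\tk(h)\big)^*\theta=F^*\theta+dh
\end{equation}
for any smooth map $F$ into $X$ and any smooth real function $h$ on its domain.

Let $M$ be a closed connected oriented $3$--manifold and $\rho\colon\pi_1(M)\to G$ a representation. A \emph{developing map} is any smooth $\rho$--equivariant map $D\colon\widetilde M\to X$. The form $\alpha=D^*\theta$ descends to $M$. The \emph{volume} of $\rho$ is obtained by pulling back the invariant volume form $4\pi^2\,\theta\wedge d\theta$:
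\begin{equation}\label{def_vol}
\vol(M,\rho)=4\pi^2\int_M\alpha\wedge d\alpha.
\end{equation}
Since $X$ is contractible, developing maps exist and any two are equivariantly homotopic, so the volume does not depend on $D$.

\section{Graph manifolds and their blocks}\label{Sec-graph}

Following \cite[Definition 4.1]{DLW20}, a \emph{formatted graph manifold} is a closed oriented prime $3$--manifold $M$ with simplicial JSJ graph $(V,E)$, in which each JSJ piece $J_v$ is given an oriented Seifert fibration over an orientable $2$--orbifold. Exceptional fibers are allowed, and $E$ may be empty.

\begin{notation}\label{notation_M}
Let $f_v$ be the oriented ordinary fiber of $J_v$, and $\chi_v$ the orbifold Euler characteristic of its base. For $\{v,w\}\in E$, orient the JSJ torus $T_{v,w}$ as a boundary component of $J_v$, and let $b_{v,w}$ be the intersection number $f_v\cdot f_w$ on it. Then $b_{v,w}=b_{w,v}\neq0$. The \emph{charge} $k_v\in\Q$ is the Euler number of the closed Seifert fiber space obtained by filling each $T_{v,w}\subset\partial J_v$ along $f_w$, with the sign convention of (\ref{k_chi}) below.
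\end{notation}

In the interior of each $J_v$, choose a nonempty finite set of fibers that includes the exceptional ones, and cut out disjoint fibered solid tori around them. What remains is a product
$$P_v=\Sigma_v\times S^1,\qquad S^1=\R/\Z,$$
where $\Sigma_v$ is a compact connected orientable surface with nonempty boundary. We call the products $P_v$ and the solid tori the \emph{blocks} of $M$, and their boundary components the \emph{cutting tori}.

Fix $v$, and let $T_1,\dots,T_n$ be the components of $\partial P_v$ with the boundary orientation. Let $s_j=T_j\cap(\Sigma_v\times\{0\})$, oriented so that $f_v\cdot s_j=1$ on $T_j$. For one of the two orientations of $\Sigma_v$, the curves $s_j$ form its oriented boundary. Let $\ell_j$ be the fiber $f_w$ if $T_j=T_{v,w}$, and a meridian if $T_j$ bounds a solid torus block. Write
\begin{equation}\label{slope}
\ell_j=a_jf_v+b_js_j\qquad\text{in }H_1(T_j;\Z).
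\end{equation}
In the first case $b_j=b_{v,w}$. In the second, $|b_j|\geq1$ is the multiplicity of the core fiber. The usual formulas for the Euler number and the orbifold Euler characteristic read
\begin{equation}\label{k_chi}
k_v=\sum_{j=1}^n\frac{a_j}{b_j},
\qquad
\chi_v=\chi(\Sigma_v)+\sum_{\ell_j\text{ a meridian}}\frac1{|b_j|}.
\end{equation}

\section{The theorem of Derbez, Liu, and Wang: the statement}\label{Sec-statement}

\begin{notation}\label{notation_rho}
Let $(\cdot,\cdot)$ be the standard inner product on $\R^V$. The \emph{Euler operator} of $M$ is the symmetric operator with rational matrix defined by
$$(\Eu\xi)(v)=k_v\,\xi(v)-\sum_{\{v,w\}\in E}\frac{\xi(w)}{b_{v,w}}.$$
For a representation $\rho\colon\pi_1(M)\to G$, define $\xi_\rho\in\R^V$ by $\xi_\rho(v)=\wind(\rho(f_v))$. Let $\tau_\rho(v,w)$ be the order, possibly infinite, of the subgroup $\bar\rho(\pi_1(T_{v,w}))$ of $\PSL$. We set $1/\infty=0$.
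\end{notation}

\begin{theorem}[{\cite[Theorem 5.2]{DLW20}}]\label{main}
The following hold for every formatted graph manifold $M$ and every representation $\rho\colon\pi_1(M)\to\Sft\times_\Z\R$.
\begin{enumerate}
\item \emph{(Volume formula)}.
$$\vol(M,\rho)=4\pi^2\,(\xi_\rho,\Eu\xi_\rho).$$
\item \emph{(Generalized Milnor--Wood inequalities)}. At each $v\in V$,
$$|(\Eu\xi_\rho)(v)|\leq\max\Bigg\{0,\,-\chi_v-\sum_{\{v,w\}\in E}\frac1{\tau_\rho(v,w)}\Bigg\}.$$
\item \emph{(Rationality)}. Some $\eta\in\Q^V$ satisfies $\vol(M,\rho)=4\pi^2\,(\eta,\Eu\eta)$.
\end{enumerate}
\end{theorem}

\subsection{The two types of blocks}
For a loop $\gamma$ in $M$, put
$$\mu(\gamma)=\wind(\rho(\gamma)).$$
This number depends only on the free homotopy class of $\gamma$. Call a block $P$ \emph{abelian} if $\bar\rho(\pi_1(P))$ is abelian. Solid tori are always abelian. By Lemma \ref{coordinate}, $\mu$ defines a real cohomology class of degree one on every abelian block and on every cutting torus.

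\begin{lemma}\label{local}
For each $v\in V$, we have $(\Eu\xi_\rho)(v)=-\sum_j\mu(s_j)$. If $P_v$ is abelian, this number is zero. If $P_v$ is nonabelian, then $\rho(f_v)$ is the central element $\id[\xi_\rho(v)]$.
\end{lemma}

\begin{proof}
Applying $\mu$ to (\ref{slope}) gives $-\mu(s_j)=\big(a_j\xi_\rho(v)-\mu(\ell_j)\big)/b_j$. Here $\mu(\ell_j)$ equals $\xi_\rho(w)$ if $\ell_j=f_w$, and equals $0$ if $\ell_j$ is a meridian. Sum over $j$ and use (\ref{k_chi}) to get the formula. If $P_v$ is abelian, the sum vanishes because $\sum_js_j$ bounds in $P_v$. If $P_v$ is nonabelian, $\bar\rho(f_v)$ has nonabelian centralizer in $\PSL$, so it is trivial.
\end{proof}

\section{The theorem of Derbez, Liu, and Wang: the proof}\label{Sec-proof}

Fix $M$ and $\rho$, and write $\xi=\xi_\rho$.

\subsection{The volume formula}

\begin{lemma}\label{developing}
There is a developing map $D$ such that $u=p\circ D$ has the following properties.
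\begin{enumerate}
\item The restriction of $u$ to the preimage of any cutting torus has rank at most $1$.
\item Over any nonabelian block, $u$ is constant along the lifted fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $u$ first, as a section of the flat bundle $M\times_{\bar\rho}\Hyp$. After an isotopy of the gluing maps, each cutting torus can be identified with $\R^2/\Z^2$ so that the fibers of the adjacent product blocks are straight. A section over the torus is a $\Z^2$--equivariant map $\R^2\to\Hyp$.

If $\bar\rho(\Z^2)$ fixes a point of $\Hyp$, take the constant map to that point. Otherwise $\bar\rho(\Z^2)$ lies in a one-parameter subgroup $\{\exp(tY)\}\cong\R$. Then $\bar\rho(\gamma)=\exp(l(\gamma)Y)$ for a linear function $l\colon\R^2\to\R$, and we take $u(x)=\exp(l(x)Y).\mathbf{i}$. In both cases $u$ has rank at most $1$, and is constant in the direction of any $\gamma\in\Z^2$ with $\bar\rho(\gamma)=1$. Extend $u$ to collars on both sides, independently of the collar coordinate, using in $P_v$ the product of a collar of $\partial\Sigma_v$ with $S^1$.

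If $P_v$ is nonabelian, then $\bar\rho(f_v)=1$. So the flat bundle over $P_v$ and the section near $\partial P_v$ are both pulled back from $\Sigma_v$. As $\Hyp$ is contractible, we can extend the section over $\Sigma_v$ and pull it back. Over the abelian blocks, take any smooth extension. Finally, $u$ lifts to a section $D$ of $M\times_\rho X$, because the bundle $M\times_\rho X\to M\times_{\bar\rho}\Hyp$ has contractible fiber $\R$.
\end{proof}

Take such a map $D$, and let $\alpha=D^*\theta$. Since $d\theta$ is pulled back from $\Hyp$, property (1) shows that $\alpha$ restricts to a closed form on each cutting torus. Denote its cohomology class there by $[\alpha]$.

\begin{lemma}\label{sliding}
Every block $P$ carries a closed $1$--form $\sigma$ with
$$\alpha\wedge d\alpha=d(\alpha\wedge\sigma),$$
and with the following periods. If $P$ is abelian, then $[\sigma]=\mu$. If $P=P_v$ is nonabelian, then $\sigma$ and $\alpha$ both have integral $\xi(v)$ over every fiber.
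\end{lemma}

\begin{proof}
Pull $D$ back to the universal cover $\widetilde P$. We will write it as
$$D=F\cdot\tk(h),$$
where $F$ factors through a surface, and where deck transformations change the function $h$ by constants. Then $\sigma=dh$ descends to $P$, and $F^*\theta=\alpha-\sigma$ by (\ref{gauge}). As $3$--forms vanish on a surface,
$$0=F^*(\theta\wedge d\theta)=(\alpha-\sigma)\wedge d\alpha=\alpha\wedge d\alpha-d(\alpha\wedge\sigma).$$

If $P$ is abelian, apply Lemma \ref{coordinate} to $H=\rho(\pi_1(P))$. Let $F\colon\widetilde P\to S$ and $h=\phi\circ D$ be the two coordinates of $D$. Then $h(\gamma x)=h(x)+\mu(\gamma)$ for all $\gamma\in\pi_1(P)$, as required.

If $P=P_v$ is nonabelian, write $\widetilde P=\widetilde\Sigma_v\times\R$ and put $F(x,t)=D(x,0)$. By property (2), $D(x,t)$ and $F(x,t)$ lie in the same fiber of $p$, which determines a unique smooth function $h$. Both $D$ and $F$ are equivariant under $\pi_1(\Sigma_v)$, so $h$ is invariant under that group. Since $\rho(f_v)=\id[\xi(v)]$, we also have $h(x,t+1)=h(x,t)+\xi(v)$. Thus $\sigma$ has integral $\xi(v)$ over every fiber. So does $\alpha$, because $\alpha-\sigma=F^*\theta$ vanishes along the fibers.
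\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Denote by $\sigma_P$ the form that Lemma \ref{sliding} provides on a block $P$. By Stokes' theorem,
$$\int_M\alpha\wedge d\alpha
=\sum_P\int_{\partial P}[\alpha]\wedge[\sigma_P]
=\sum_P\int_{\partial P}[\alpha]\wedge\big([\sigma_P]-\mu\big).$$
The second equality holds because each cutting torus occurs twice, with opposite orientations and with the same class $[\alpha]\wedge\mu$.

In the last sum, the abelian blocks contribute zero. Let $P=P_v$ be nonabelian. For any classes $x,y\in H^1(T_j;\R)$,
$$\int_{T_j}x\wedge y=x(f_v)\,y(s_j)-x(s_j)\,y(f_v).$$
On $f_v$, the class $[\alpha]$ takes the value $\xi(v)$, and the class $[\sigma_P]-\mu$ takes the value $0$. So the contribution of $P_v$ is
$$\xi(v)\sum_j\bigg(\int_{s_j}\sigma_P-\mu(s_j)\bigg)
=-\xi(v)\sum_j\mu(s_j)
=\xi(v)\,(\Eu\xi)(v).$$
Here we used that $\sigma_P$ is closed and $\sum_js_j$ bounds, and then Lemma \ref{local}. By the same lemma, $(\Eu\xi)(v)=0$ at all the remaining vertices. Therefore $\int_M\alpha\wedge d\alpha=(\xi,\Eu\xi)$, and (\ref{def_vol}) gives the formula.
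\end{proof}

\subsection{The generalized Milnor--Wood inequalities}

\begin{lemma}\label{surface}
Let $\Sigma$ be a compact connected oriented surface with oriented boundary curves $s_1,\dots,s_n$. Let $\psi\colon\pi_1(\Sigma)\to G$ be a representation such that $\bar\psi$ has infinite image, and let $m_j\leq\infty$ be the order of $\bar\psi(s_j)$. Then $W=\sum_j\wind(\psi(s_j))$ satisfies
$$|W|\leq-\chi(\Sigma)-\sum_j\frac1{m_j}.$$
\end{lemma}

\begin{proof}
Define $\lambda\colon G\to\R$ by $\lambda(g[s])=\lceil g(0)\rceil+s$. It agrees with $\wind$ on the center, and for all $g,h\in G$,
$$\lambda(gh)\leq\lambda(g)+\lambda(h),\qquad
\lambda(g)+\lambda(g^{-1})\leq1,\qquad
\lambda(g)\leq\wind(g)+1.$$
It suffices to check these in $\Sft$. The first follows from $g(h(0))\leq g(\lceil h(0)\rceil)=g(0)+\lceil h(0)\rceil$. For the others, let $m=\lambda(g)-1\in\Z$. Then $g(0)\geq m$, which implies $g^{-1}(0)\leq-m$ and $g^i(0)\geq im$ for all $i\geq1$.

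Let $c$ be the number of indices $j$ for which $\psi(s_j)$ is central. Apply $\lambda\circ\psi$ to the surface relation $\prod_i[x_i,y_i]\prod_js_j=1$. Each commutator contributes at most $2$, so
$$0\leq 2\operatorname{genus}(\Sigma)+W+(n-c).$$
The inverse relation gives the same bound with $-W$ in place of $W$. Hence
\begin{equation}\label{crude}
|W|\leq2-\chi(\Sigma)-c.
\end{equation}

The image of $\bar\psi$ is infinite, finitely generated, and linear (by the adjoint representation). By Malcev's theorem, it has finite quotients of arbitrarily large order $d$ into which all the finite groups among the $\langle\bar\psi(s_j)\rangle$ inject. Consider the corresponding regular cover of $\Sigma$ of degree $d$. Its boundary winding numbers add up to $dW$, since $\wind(g^i)=i\wind(g)$. If $m_j$ is finite, there are $d/m_j$ boundary curves over $s_j$. Each covers $s_j$ with degree $m_j$, and so has central image. Thus (\ref{crude}), applied to the cover, gives
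$$d\,|W|\leq2-d\,\chi(\Sigma)-\sum_j\frac d{m_j}.$$
Divide by $d$ and let $d$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
If $P_v$ is abelian, the left-hand side is zero by Lemma \ref{local}. Otherwise $\bar\rho(f_v)=1$, and $\bar\rho(\pi_1(\Sigma_v))$ is nonabelian, hence infinite. Let $m_j$ be the order of $\bar\rho(s_j)$. If $T_j=T_{v,w}$, then $m_j=\tau_\rho(v,w)$, because $f_v$ and $s_j$ generate $\pi_1(T_j)$. If $\ell_j$ is a meridian, then $\bar\rho(s_j)^{b_j}=1$ by (\ref{slope}), so $m_j\leq|b_j|$. Lemmas \ref{local} and \ref{surface}, together with (\ref{k_chi}), yield
\[|(\Eu\xi)(v)|\leq-\chi(\Sigma_v)-\sum_j\frac1{m_j}
\leq-\chi_v-\sum_{\{v,w\}\in E}\frac1{\tau_\rho(v,w)}.\qedhere\]
\end{proof}

\subsection{Rationality}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Choose a $\Q$--linear map $q\colon\R\to\Q$ with $q(1)=1$, and put $\eta=q\circ\xi\in\Q^V$. The matrix of $\Eu$ is rational, so $\Eu\eta=q\circ(\Eu\xi)$.

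The rule $g[s]\mapsto s-q(s)$ is a well-defined homomorphism $G\to\R$. Let $\beta\colon\pi_1(M)\to\R$ be its composite with $\rho$, regarded as a representation in the center of $G$. Every block is abelian for $\beta$, so $\Eu\xi_\beta=0$ by Lemma \ref{local}. Since $\Eu$ is symmetric,
$$(\xi,\Eu\xi)-(\eta,\Eu\eta)=\big(\xi-\eta-\xi_\beta,\ \Eu\xi+\Eu\eta\big).$$
Now apply Lemma \ref{local} to $\rho$. If $P_v$ is nonabelian, then $\rho(f_v)=\id[\xi(v)]$, so $\xi_\beta(v)=\xi(v)-\eta(v)$, and the first vector on the right vanishes at $v$. If $P_v$ is abelian, then $(\Eu\xi)(v)=0$ and $(\Eu\eta)(v)=q(0)=0$, so the second vector vanishes at $v$. The inner product is therefore zero, and part (1) gives $\vol(M,\rho)=4\pi^2\,(\eta,\Eu\eta)$.
\end{proof}

\appendix
\section{Comparison of normalizations}\label{Sec-normalization}

\subsection*{The winding number}
In \cite[Definition 2.3]{DLW20}, the winding number of $g[s]$ is $s$ plus a continuous, conjugation-invariant function of $g$. That function equals $r$ at $\tk(r)$, and is an integer when $\bar g$ is not elliptic. The translation number has the same properties. The difference of the two is thus continuous, integer-valued, and zero at the identity, so it vanishes.

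\subsection*{The volume form}
Let $\check H,\check E,\check F$ be the left-invariant forms on $X$ given by the entries $a,b,c$ of a matrix in the Lie algebra, so that $2\pi\theta=\check F-\check E$. The Maurer--Cartan equations $d\check E=-2\check H\wedge\check E$ and $d\check F=2\check H\wedge\check F$ give
$$4\pi^2\,\theta\wedge d\theta=(\check F-\check E)\wedge2\check H\wedge(\check F+\check E)=4\,\check H\wedge\check E\wedge\check F.$$
This is the form fixed in \cite[Appendix A]{DLW20}.

\subsection*{The sign of the charge}
In \cite[Section 4.2]{DLW20}, the charge is computed as $\sum a_j/b_j$ over the JSJ tori only, with respect to rational classes $s_j$ that satisfy $f_v\cdot s_j=1$ and add up to zero in $H_1(J_v;\Q)$. Let $e$ be the part of our sum for $k_v$ in (\ref{k_chi}) that comes from meridians. For those indices, $s_j=-(a_j/b_j)f_v$ in $H_1(J_v;\Q)$, so our curves on the JSJ tori add up to $ef_v$. Subtracting $ef_v$ from one of them produces classes of the required kind, and raises the corresponding ratio $a_j/b_j$ by $e$. The two formulas for $k_v$ therefore agree.

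\end{document}
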